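\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm,times,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}

\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Bin}{{\rm Bin}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title{A Short Proof of Asymptotic Normality for the Size of Graph Tries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jacquet conjectured that the size of a graph trie built from $n$ random labelings of an $M$-ary tree is asymptotically normal. Fuchs and Yu proved this by computing all moments, starting from Jacquet's complex-analytic expansions of the mean and the variance. We give a short proof which uses no asymptotic expansion and no case distinction. A single martingale covers uniform and non-uniform letter probabilities as well as classical tries. The same estimates give a polynomial rate of convergence.
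\end{abstract}

\section{Introduction}

A {\it trie} stores a collection of strings in a tree whose internal nodes are the prefixes shared by at least two of the strings. Its size, the number of internal nodes, measures the storage it needs. For $n$ independent strings with independent and identically distributed letters, Jacquet and R\'{e}gnier \cite{JaRe} showed that the size is asymptotically normal. Later proofs were given by Neininger and R\"{u}schendorf \cite{NeRu} and by Janson \cite{Jan2}, among others.

In the {\it graph tries} (G-tries) of Jacquet \cite{Ja}, the strings are replaced by edge labelings of a rooted graph. Here, the graph is the infinite $M$-ary tree with $M\geq 1$. A {\it key} assigns to each edge a letter from $\{1,\ldots,A\}$. The letters are independent, and letter $j$ has probability $p_j\in(0,1)$. The nodes of the G-trie built from $n$ independent keys are the labeled paths, starting at the root, which occur in two or more keys. We write $S_n$ for their number. The choice $M=1$ gives back the classical trie.

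As in \cite{FuYu,Ja}, we work in the {\it non-explosive case}
\begin{equation}\label{non-exp}
M\sum_{j=1}^{A}p_j^2<1,
\end{equation}
outside of which $S_2$ has infinite mean. The equation $M\sum_{j}p_j^{\rho}=1$ then has a unique real solution, and $1\leq\rho<2$.

Jacquet \cite{Ja} obtained asymptotic expansions of the first two moments of $S_n$. The mean has order $n^{\rho}$. The variance has order $n^{\rho}$ if all $p_j$ are equal and order $n^{2\rho-1}$ otherwise, and both moments may oscillate. He conjectured the following result, which was established by Fuchs and Yu \cite{FuYu}.

\begin{thm}\label{main}
Let $M\geq 1$ and assume (\ref{non-exp}). Then, as $n\rightarrow\infty$,
\[
\frac{S_n-\E(S_n)}{\sqrt{\Var(S_n)}}\stackrel{d}{\longrightarrow}N(0,1).
\]
\end{thm}

The proof in \cite{FuYu} starts from Jacquet's expansions, which rest on the Mellin transform, analytic depoissonization and the complex zeros of $1-M\sum_jp_j^s$. It shows that the periodic functions in these expansions are positive, proves a transfer theorem for the moment recurrence, and finds all moments by induction. The uniform and non-uniform cases are treated separately (the former also by the contraction method), and $M=1$ is left to earlier work.

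Our proof needs none of these steps. In particular, we never determine the order of the variance. About the mean and the variance we use only a lower bound $\Var(S_n)\geq cn^{\rho}$, a crude upper bound, and a bound on the second differences of the mean. Each takes a few lines to prove. The tools we quote are the martingale central limit theorem and the Efron--Stein inequality.

Here is the idea. We cut the tree where the expected number of keys in a node drops below a small power of $n$. Below the cut, there are many small subtrees which are conditionally independent. Above the cut, we replace the mean by its tangent, so that the fluctuations become a sum of contributions of single letters. Each of these has size at most about $n^{\rho-1}$, which is much smaller than $n^{\rho/2}$ because $\rho<2$. The two parts together form a martingale with small increments, and it does not matter which part carries the variance.

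Several ingredients have precedents. Janson \cite[Section~5]{Jan1} proved a central limit theorem for binary search trees by exposing the splits node by node and truncating at a threshold size. His proof for tries \cite{Jan2} also avoids complex analysis, but it uses the independence of the branches in the Poisson model, which fails for $M\geq 2$. The tangent approximation of a single split appears in \cite{FuYu}, where it is derived from the expansion of the mean, and it is in the spirit of H\'{a}jek's projection method \cite{Haj}. The lower bound on the variance is also in \cite{FuYu}, where it is deduced from a result of Schachinger \cite{Scha}.

Section~\ref{pre} contains the notation and the bounds on the mean and the variance. We construct the martingale in Section~\ref{mart} and prove Theorem~\ref{main} in Section~\ref{clt}. Section~\ref{ext} adds a rate of convergence, and Section~\ref{con} closes with some remarks.

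\section{Preliminaries}\label{pre}

Put $\mu(m):=\E(S_m)$ and $\sigma^2(m):=\Var(S_m)$, and let $p_{\min}$ and $p_{\max}$ be the smallest and the largest $p_j$. We write $\|X\|_r:=(\E|X|^r)^{1/r}$. The positive constants $c$ and $C$, and those implied by $\cO$, depend only on $M$, the $p_j$ and an exponent $\theta$ chosen below.

\paragraph{Words and Keys.} A labeled path is a {\it word} $w=(i_1,j_1)\cdots(i_\ell,j_\ell)$ with directions $i_r\in\{1,\ldots,M\}$ and letters $j_r\in\{1,\ldots,A\}$. The words form a tree in which $w$ has the $MA$ children $w(i,j)$. Set $p_w:=p_{j_1}\cdots p_{j_\ell}$. Then
\begin{equation}\label{sum}
\sum_{w}p_w^{\theta}=\sum_{\ell\geq 0}\Big(M\sum_{j=1}^{A}p_j^{\theta}\Big)^{\ell}<\infty\qquad(\theta>\rho).
\end{equation}

We generate the keys as follows. Attach to each word $w$ the random letters $\xi_{w,i,k}$ with $1\leq i\leq M$ and $1\leq k\leq n$, all of them independent with distribution $(p_j)$. Key $k$ {\it visits} the empty word, and whenever it visits $w$, it also visits the $M$ children $w(i,\xi_{w,i,k})$. In this way it labels the $M$-ary tree level by level, using a fresh letter for each edge. So we obtain $n$ independent keys with the required distribution.

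Let $I_{w,k}$ be the indicator that key $k$ visits $w$. It depends only on letters attached to proper ancestors of $w$. We have
\[
N_w:=\sum_{k=1}^{n}I_{w,k}\stackrel{d}{=}\Bin(n,p_w)\qquad\text{and}\qquad S_n=\sum_{w}\one\{N_w\geq 2\}.
\]
Let $S^{(w)}$ be the part of the last sum which comes from the subtree rooted at $w$. Given all letters outside this subtree, $S^{(w)}$ is distributed as $S_m$ with $m=N_w$. Applying this to the children of the root gives
\begin{equation}\label{rec}
\mu(m)=\one\{m\geq 2\}+M\sum_{j=1}^{A}\E\,\mu(\Bin(m,p_j))\qquad(m\geq 0).
\end{equation}

\paragraph{Cuts.} For $0<x\leq 1$, let $\cB(x):=\{w:p_w\geq x\}$, which is a finite tree. The {\it cut} $\cC(x)$ consists of the words outside $\cB(x)$ whose parent is in $\cB(x)$. They satisfy $p_{\min}x\leq p_w<x$. Replacing a word by its children preserves the sum of the $p_w^{\rho}$, so $\sum_{w\in\cC(x)}p_w^{\rho}=1$. Therefore,
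\begin{equation}\label{cut}
x^{-\rho}\leq|\cC(x)|\leq(p_{\min}x)^{-\rho}.
\end{equation}
Moreover,
\begin{equation}\label{split}
S_n=\sum_{w\in\cB(x)}\one\{N_w\geq 2\}+\sum_{w\in\cC(x)}S^{(w)}.
\end{equation}
Given the letters attached to $\cB(x)$, the first sum is fixed. The terms of the second sum are then independent, since they use disjoint sets of letters.

\paragraph{Bounds for Mean and Variance.} The next two lemmas are all we need to know about the moments of the size.

\begin{lmm}\label{lem-var}
We have $\|S_m\|_4\leq Cm^2$ for $m\geq 0$, and $\sigma^2(n)\geq cn^{\rho}$ for $n\geq 2$.
\end{lmm}

\begin{proof}
The G-trie of two keys is a Galton--Watson tree with offspring distribution $\Bin(M,q)$, where $q:=\sum_jp_j^2$. Thus $\sigma^2(2)>0$. If $S_2>t$, then the first $t$ nodes in breadth-first order have at least $t$ children in total. So $\PP(S_2>t)\leq\PP(\Bin(Mt,q)\geq t)$, which decays exponentially because $Mq<1$. Every node counted by $S_m$ lies in the G-trie of some pair of keys, whence $\|S_m\|_4\leq\binom{m}{2}\|S_2\|_4\leq Cm^2$.

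For $w\in\cC(1/n)$, we have $\PP(N_w=2)\geq\binom{n}{2}(p_{\min}/n)^2(1-1/n)^{n-2}\geq p_{\min}^2/(4e)$. Conditioning on the letters attached to $\cB(1/n)$ and using (\ref{split}) and (\ref{cut}), we get
\[
\sigma^2(n)\geq\sum_{w\in\cC(1/n)}\E\,\sigma^2(N_w)\geq\sigma^2(2)\sum_{w\in\cC(1/n)}\PP(N_w=2)\geq cn^{\rho}.\qedhere
\]
\end{proof}

\begin{lmm}\label{lem-mean}
Let $\rho<\theta<2$ and $d(m):=\mu(m+1)-\mu(m)$. For all integers $a\geq 1$ and $m\geq 0$,
\[
|d(a)|\leq Ca^{\theta-1}\qquad\text{and}\qquad|\mu(m)-\mu(a)-d(a)(m-a)|\leq Ca^{\theta-2}(m-a)^2.
\]
\end{lmm}

\begin{proof}
Let $B_w$ have distribution $\Bin(m,p_w)$, so that $\mu(m)=\sum_w\PP(B_w\geq 2)$. Adding one trial at a time gives
\[
d(m)=\sum_wp_w\PP(B_w=1),\qquad d(m+1)-d(m)=\sum_wp_w^2\big(\PP(B_w=0)-\PP(B_w=1)\big).
\]
The identity $(m+1)p_w\PP(B_w=r)=(r+1)\PP(\Bin(m+1,p_w)=r+1)$ for $r=0,1$ shows that
\[
\PP(B_w\leq 1)\leq\min\Big\{1,\frac{2}{(m+1)p_w}\Big\}\leq 2\big((m+1)p_w\big)^{\theta-2}.
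\]
By (\ref{sum}), it follows that $|d(m+1)-d(m)|\leq C(m+1)^{\theta-2}\leq C\int_m^{m+1}t^{\theta-2}\,{\rm d}t$. Hence, for $l\geq 0$,
\[
|d(l)-d(a)|\leq C|l^{\theta-1}-a^{\theta-1}|\leq Ca^{\theta-2}|l-a|,
\]
where the last step uses $|t^{\theta-1}-1|\leq|t-1|$ for $t\geq 0$. Since $d(0)=0$, the case $l=0$ is the first claim. Summing over $\min\{a,m\}\leq l<\max\{a,m\}$ gives the second.
\end{proof}

\paragraph{Standard Tools.} If $N$ is binomial with mean at most $y$, where $y\geq 1$, then
\begin{equation}\label{bin}
\E(N-\E N)^4\leq 4y^2\qquad\text{and}\qquad\E(N+1)^8\leq Cy^8.
\end{equation}

The Efron--Stein inequality \cite{EfSt} (see also \cite[Theorem~3.1]{BLM}) will be used in the following form. Let $T$ be a symmetric function of $n$ independent and identically distributed random elements, let $T'$ be a function of the first $n-1$ of them, and suppose that both are square integrable. Then
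\begin{equation}\label{ES}
\Var(T)\leq n\,\E(T-T')^2.
\end{equation}

Finally, for each $n$ let $(X_t)$ be a finite sequence of martingale differences with respect to a filtration $(\cF_t)$. Set $Y:=\sum_tX_t$ and $Q:=\sum_t\E(X_t^2\mid\cF_{t-1})$, and let $s^2:=\E(Y^2)=\E(Q)$ be positive and finite. The martingale central limit theorem (Brown \cite{Br}; see \cite[Theorem~35.12]{Bi}), with Lyapunov's condition in place of Lindeberg's, gives
\begin{equation}\label{MCLT}
L:=\frac{1}{s^4}\Big(\sum_t\E(X_t^4)+\Var(Q)\Big)\rightarrow 0\qquad\Longrightarrow\qquad\frac{Y}{s}\stackrel{d}{\longrightarrow}N(0,1).
\end{equation}

\section{Size: Martingale Approximation}\label{mart}

We first fix the parameters. Let $\tau:=\log M/\log(1/p_{\max})$. Since $Mp_{\max}^{\rho}<1$, we have $0\leq\tau<\rho$. Put $\varepsilon:=(\rho-\tau)/10$, and choose $\theta\in(\rho,2)$ so close to $\rho$ that
\[
\eta:=\varepsilon(2-\theta)-(\theta-\rho)>0.
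\]
Note that $\eta\leq\varepsilon<1$ and $2\theta-2\leq\rho-\eta$. From now on,
\[
K:=n^{\varepsilon},\qquad\cB:=\cB(K/n),\qquad\cC:=\cC(K/n).
\]
Thus $np_w\geq K$ on $\cB$ and $np_w<K$ on $\cC$. Also, $|\cC|=\cO(n^{\rho}/K)$ by (\ref{cut}).

For a word $v$, let $a_v:=\lceil np_v\rceil$, and let $c_v:=d(a_v)$ be the slope of the mean at $a_v$. Define
\begin{align*}
X_{w,i,k}&:=I_{w,k}\Big(c_{w(i,\xi_{w,i,k})}-\sum_{j=1}^{A}p_jc_{w(i,j)}\Big)&&(w\in\cB,\ 1\leq i\leq M,\ 1\leq k\leq n),\\
X_w&:=S^{(w)}-\mu(N_w)&&(w\in\cC).
\end{align*}
We expose the letters in two stages. First, we run through $\cB$ in breadth-first order and expose the $Mn$ letters of each word one by one. Then, we run through $\cC$ and expose, for each word, all letters of its subtree in one step. The variables above are martingale differences for this filtration. Let $Y$, $Q$, $s$ and $L$ be the associated quantities from (\ref{MCLT}).

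\begin{pro}\label{pro-approx}
The error $Z:=S_n-\mu(n)-Y$ satisfies $\E(Z^2)=\cO(n^{\rho-\eta})$.
\end{pro}

\begin{proof}
For $w\in\cB$, let $\cG_w$ be generated by the letters of the words which precede $w$ in the breadth-first order of $\cB$. Below, $v$ runs over the children of $w$. Given $\cG_w$, the count $N_{w(i,j)}$ has distribution $\Bin(N_w,p_j)$. So (\ref{rec}) gives
\[
\Delta_w:=\one\{N_w\geq 2\}+\sum_v\mu(N_v)-\mu(N_w)=\sum_v\Big(\mu(N_v)-\E\big(\mu(N_v)\mid\cG_w\big)\Big).
\]
When we sum the first expression over $\cB$, the values of $\mu$ telescope. By (\ref{split}),
\[
S_n-\mu(n)=\sum_{w\in\cB}\Delta_w+\sum_{w\in\cC}X_w.
\]

Now write $\mu(N_v)=\mu(a_v)+c_v(N_v-a_v)+R_v$ in the second expression for $\Delta_w$. The constants cancel, and the linear terms add up to
\[
\sum_{i,j}c_{w(i,j)}\big(N_{w(i,j)}-p_jN_w\big)=\sum_{i,k}X_{w,i,k}.
\]
Hence $Z=\sum_{w\in\cB}Z_w$, where $Z_w:=\sum_v\big(R_v-\E(R_v\mid\cG_w)\big)$. By Lemma~\ref{lem-mean}, (\ref{bin}) and $a_v\leq 2np_w$,
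\[
\|R_v\|_2\leq Ca_v^{\theta-2}\|N_v-a_v\|_4^2=\cO(a_v^{\theta-1})=\cO\big((np_w)^{\theta-1}\big).
\]
As there are only $MA$ children, the same bound holds for $\|Z_w\|_2$. The $Z_w$ are orthogonal, because $\E(Z_w\mid\cG_w)=0$ and all earlier ones are $\cG_w$-measurable. Using $np_w\geq K$ and then (\ref{sum}), we obtain
\[
\E(Z^2)\leq C\sum_{w\in\cB}(np_w)^{2\theta-2}\leq CK^{\theta-2}\sum_{w}(np_w)^{\theta}=\cO(K^{\theta-2}n^{\theta})=\cO(n^{\rho-\eta}).\qedhere
\]
\end{proof}

Since $|s-\sigma(n)|\leq\|Z\|_2$, this proposition and Lemma~\ref{lem-var} show that $s\sim\sigma(n)$. In particular, $s^2\geq cn^{\rho}$ for large $n$, and
\begin{equation}\label{close}
\Big\|\frac{S_n-\mu(n)}{\sigma(n)}-\frac{Y}{s}\Big\|_2\leq\frac{\|Z\|_2+|s-\sigma(n)|}{\sigma(n)}=\cO(n^{-\eta/2}).
\end{equation}

\section{Size: Limit Law}\label{clt}

It remains to check the hypothesis of (\ref{MCLT}).

\begin{pro}\label{pro-L}
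We have $L=\cO(n^{-\eta})$.
\end{pro}

\begin{proof}
We use $n^{\rho}=\cO(s^2)$, $K^{10}=n^{\rho-\tau}$ and $1/K\leq n^{-\eta}$ throughout.

We begin with the fourth moments. By Lemma~\ref{lem-mean}, $X_{w,i,k}^2=\cO(n^{2\theta-2})=\cO(n^{\rho-\eta})$ uniformly. For $w\in\cC$, Lemma~\ref{lem-var} and (\ref{bin}) give $\E(X_w^4)=\cO(\E(N_w^8))=\cO(K^8)$. Consequently,
\[
\sum_t\E(X_t^4)=\cO\big(n^{\rho-\eta}s^2+|\cC|K^8\big)=\cO(n^{-\eta}s^4).
\]

Next, the conditional variances add up to $Q=U+T$, where
\[
U:=\sum_{w\in\cB}u_wN_w,\qquad T:=\sum_{w\in\cC}\sigma^2(N_w),
\]
and the numbers $u_w:=\sum_i\Var\big(c_{w(i,\xi_{w,i,1})}\big)\geq 0$ are deterministic. It suffices to show that $U$ and $T$ both have variance $\cO(s^4/K)$. For $U$, Minkowski's inequality yields
\[
\sqrt{\Var(U)}\leq\sum_{w\in\cB}u_w\sqrt{np_w}\leq K^{-1/2}\sum_{w\in\cB}u_wnp_w=K^{-1/2}\,\E(U)\leq K^{-1/2}s^2.
\]

For $T$, we remove the last key. Put $N_w':=N_w-I_{w,n}$ and $T':=\sum_{w\in\cC}\sigma^2(N_w')$. Then
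\[
T-T'=\sum_{w\in\cC}I_{w,n}D_w,\qquad\text{where}\qquad D_w:=\sigma^2(N_w'+1)-\sigma^2(N_w').
\]
Here, $D_w$ is independent of $I_{w,n}$, and $\E(D_w^2)=\cO(K^8)$ by Lemma~\ref{lem-var} and (\ref{bin}). The parent of a word in $\cC$ has probability at least $1/n$, so the word has length at most $h:=1+\lfloor\log n/\log(1/p_{\max})\rfloor$. A key visits exactly $M^{\ell}$ words of length $\ell$. Thus, the number of non-zero terms in $T-T'$ is at most
\[
z:=(h+1)M^h=\cO(n^{\tau}\log n)=\cO(n^{\tau}K).
\]
By (\ref{ES}), the Cauchy--Schwarz inequality and $np_w<K$,
\[
\Var(T)\leq nz\sum_{w\in\cC}p_w\E(D_w^2)=\cO\big(z|\cC|K^9\big)=\cO\big(n^{\rho+\tau}K^9\big)=\cO\big(n^{2\rho}/K\big)=\cO(s^4/K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{pro-L} and (\ref{MCLT}), $Y/s$ converges in distribution to $N(0,1)$. By (\ref{close}), so does $(S_n-\mu(n))/\sigma(n)$.
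\end{proof}

\section{Extensions}\label{ext}

All our error terms are powers of $n$, so a rate of convergence follows with no further estimates. Let $\Phi$ be the standard normal distribution function, and let $\eta>0$ be as in Section~\ref{mart}.

\begin{thm}\label{rate}
Under the assumptions of Theorem~\ref{main},
\[
\sup_{x\in{\mathbb R}}\bigg|\PP\bigg(\frac{S_n-\E(S_n)}{\sqrt{\Var(S_n)}}\leq x\bigg)-\Phi(x)\bigg|=\cO(n^{-\eta/5}).
\]
\end{thm}

\begin{proof}
In the setting of (\ref{MCLT}), the inequality of Heyde and Brown \cite{HeBr} (see also Haeusler \cite{Hae}) states that $\sup_x|\PP(Y/s\leq x)-\Phi(x)|\leq CL^{1/5}$ with an absolute constant $C$. By Proposition~\ref{pro-L}, this is $\cO(n^{-\eta/5})$. By (\ref{close}) and Chebyshev's inequality, $Y/s$ differs from $(S_n-\mu(n))/\sigma(n)$ by more than $n^{-\eta/3}$ with probability $\cO(n^{-\eta/3})$. The claim follows because $\Phi$ is Lipschitz continuous.
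\end{proof}

\section{Conclusion}\label{con}

The two variance regimes of G-tries do not require two proofs of the limit law. They only affect how $\E(Q)$ is shared between $U$ and $T$. For instance, in the uniform case the slopes $c_{w(i,j)}$ do not depend on $j$, and $U$ vanishes. Oscillations cause no work either, since we use the exact mean and variance and never their asymptotic form.

For the same reason, our argument does not produce the periodic functions of \cite{Ja}, and we have not reproved the asymptotics of the higher moments in \cite{FuYu}. We also made no attempt to optimize the exponent in Theorem~\ref{rate}; it would be interesting to know the true rate in each regime.

\end{document}
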